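# The Limits of Non-Punctuality for Timed Logics with Any Number of Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna, Madnani, Mazo and Pandya proved that satisfiability is decidable for non-adjacent TPTL[U,S] with one freeze variable, and asked about several variables. We determine how far non-punctuality extends, for TPTL and for the whole first-order logic of timed words. Call a formula *loose* if its difference constraints form no non-trivial cycle of total weight zero. We show that loose formulae, with any number of variables and any quantifier alternation, define exactly the properties of MITL[U,S] with rational constants. Their satisfiability problem is TOWER-complete over both finite and infinite words. The condition is optimal: every pattern of constraints that is not loose is undecidable over infinite words, and we determine exactly which patterns remain decidable over finite words. We also settle both questions left open by Krishna et al. Non-adjacency of intervals does not give decidability with two variables, and non-adjacent 1-TPTL is exactly as expressive as Q2MLO.

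## 1 Introduction

Timed Propositional Temporal Logic (TPTL) [2] adds freeze quantifiers to LTL. The formula $x.\varphi$ stores the current time in $x$, and a constraint $T-x\in I$ inside $\varphi$ tests the time that has elapsed since then. Satisfiability is undecidable, because the logic can speak of exact distances. For Metric Interval Temporal Logic (MITL), forbidding punctual intervals removes this ability and gives decidability [1]. In TPTL, two non-punctual constraints can combine into a punctual one.

Krishna, Madnani, Mazo and Pandya [13] therefore introduced *non-adjacency*: no non-zero number may be both an upper and a lower endpoint in the constraints of one freeze quantifier. Their main theorem says that satisfiability of non-adjacent 1-TPTL[U,S] over finite words is EXPSPACE-complete. They left open the case of several variables, and the comparison of their logic with Q2MLO and with MITL extended by Pnueli modalities.

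With several variables, the intervals alone no longer tell us whether a formula is punctual. For example,
$$x.\mathsf F\big(a\wedge T-x\in[1,2]\wedge y.\mathsf F(T-y\in[1,2]\wedge T-x\in[1,2])\big)$$
forces an $a$ at distance exactly 1. The cause is a cycle of constraints with total weight $-1-1+2=0$. We show that such *tight cycles* are the only obstacle.

**Contributions.** Our first contribution is a generalization of non-adjacency to all first-order formulae. A formula is *loose* if it has no tight cycle. We prove that loose formulae are effectively equivalent to MITL[U,S] with rational constants (Theorem 1). Their satisfiability problem is TOWER-complete, already for TPTL with two variables (Theorem 3). So decidability extends to any number of variables and to infinite words, while the EXPSPACE bound cannot extend.

Our second contribution is a complete classification. Fix the pattern of constraints of an arbitrary sentence, and consider the formulae with that pattern, in conjunction with MITL. Theorem 4 gives the following trichotomy, where *one-sided* is a syntactic condition defined in Section 3.

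| Pattern | Finite words | Infinite words |
|---|---|---|
| loose | in TOWER | in TOWER |
| one-sided, not loose | decidable, not primitive recursive | undecidable |
| any other | undecidable | undecidable |

Third, we answer the two questions of [13]. Satisfiability is undecidable for 2-TPTL[U] with the single interval $(1,2)$, and we classify all sets of endpoints (Theorem 5). With integer constants, non-adjacent 1-TPTL has exactly the expressive power of Q2MLO, and loose 2-TPTL has strictly more (Theorem 2).

**Related Work and Discussion.** The closest results come after [13]. Its journal version [14] treats quantifier blocks whose constraints all refer to one anchor. With several variables, decidability was known for *unilateral* constraints. The future fragment is PSPACE-complete [12], and the fragment with past is equivalent to Q2MLO and to MITL with Pnueli modalities [7]. Over finite words, 1-TPTL stays decidable when adjacency is allowed in one direction of time [15]. Our one-sided formulae extend this to any number of variables.

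Hunter, Ouaknine and Worrell [10] proved that, over the reals, MTL with rational constants captures first-order logic. Theorem 1 is a non-punctual counterpart for timed words. Counting by rational subdivision comes from [10], and Ho and Madnani [9] adapted it to MITL. Our elimination of quantifiers over monotone relations follows the idea used by Simon [25] and Fortin [4]. The new ingredient on the positive side is that the loops left by this elimination are definable in MITL whenever their weight is non-zero. The token encodings in Section 7 follow [19,20], and copying by interleaving appears in [15].

## 2 Preliminaries

A *timed word* is a non-empty finite or infinite sequence $(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$, where $\sigma_i$ is a set of letters and $0=\tau_1\le\tau_2\le\cdots$. In an infinite word, $\tau_i\to\infty$. Its *positions* are the indices $i$. Constants are rational and written in binary, unless we say otherwise. For satisfiability we may rescale time to make them integers.

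**Metric Interval Temporal Logic.** MITL has the Boolean connectives and the strict modalities $\mathsf U_I,\mathsf S_I$, where $I\subseteq[0,\infty)$ is a non-punctual interval. Thus $\varphi\,\mathsf U_I\,\psi$ holds at $i$ if $\psi$ holds at some $j>i$ with $\tau_j-\tau_i\in I$, and $\varphi$ holds strictly between $i$ and $j$. We use the usual derived operators $\mathsf F_I,\overleftarrow{\mathsf F}_I,\mathsf G_I,\mathsf X_I$. We write $\Diamond\psi$ for $\psi\vee\mathsf F\psi\vee\overleftarrow{\mathsf F}\psi$.

**First-Order Logic.** Variables range over positions. Formulae are built with $\wedge,\vee,\exists,\forall$ from *literals* $a(v),\neg a(v),\top,\bot$ and *comparisons* $A(v,w)$, which have one of the forms
$$v<w,\qquad v\le w,\qquad \tau_v-\tau_w<c,\qquad \tau_v-\tau_w\le c .$$
The *constant* of $A$ is $c$; it is $0$ for the first two forms. FO[<] is the fragment that uses only those two forms. Every comparison has the following properties.

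- **(A1)** $A(v,w)$ stays true when $v$ decreases or $w$ increases.
- **(A2)** $A(v,w)$ implies $\tau_v\le\tau_w+c$, and $\neg A(v,w)$ implies $\tau_v\ge\tau_w+c$.
- **(A3)** $\neg A(v,w)$ is a comparison $\bar A(w,v)$ with constant $-c$.

Q2MLO [6] is the least class of formulae with one free variable that contains the letters and is closed under two operations. The first is FO[<] definition. The second forms $\exists w\,(v<w\wedge\tau_w-\tau_v\in I\wedge\alpha(v,w))$ or its mirror image. Here $I$ is non-punctual and $\alpha$ is an FO[<] formula over predicates in the class.

**Timed Propositional Temporal Logic.** As in [13], TPTL formulae are in negation normal form, with the modalities $\mathsf U,\mathsf S,\mathsf G$ and the past dual of $\mathsf G$. We write $x-T\in I$ as $T-x\in-I$. The fragment with $k$ freeze variables is $k$-TPTL. Free clocks are frozen at the first position, so we consider closed formulae only.

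We identify a TPTL formula with its first-order translation. At position $v$, the formula $\varphi\,\mathsf U\,\psi$ becomes
$$\exists w\,\big(v<w\wedge\psi(w)\wedge\forall z\,(z\le v\vee w\le z\vee\varphi(z))\big),$$
and the other modalities are similar. Suppose $x$ was frozen at $v_x$. Then an upper endpoint $u$ of a constraint on $x$ gives a comparison $A(v,v_x)$ with constant $u$. A lower endpoint $l$ gives a comparison $A(v_x,v)$ with constant $-l$.

We use the following known results.

**Fact 1.** Every FO[<] formula with one free variable is effectively equivalent to an LTL[U,S] formula, over finite and infinite words [11].

**Fact 2.** Over finite and over infinite words, MITL formulae translate into timed automata, and their satisfiability is in EXPSPACE [1,8]. It is decidable whether a timed automaton accepts a finite word satisfying a given 1-TPTL[U] formula [5,16,20].

**Fact 3.** Consider counter machines with increments, decrements and zero tests. In a *gainy* run the counters may increase arbitrarily after each transition, and in a *lossy* run they may decrease. Reachability of a state is undecidable for exact runs [18]. It is not primitive recursive for gainy runs [3] or for lossy runs [22]. Whether some run visits a given state infinitely often is undecidable for gainy runs [3,19] and for lossy runs [17,23].

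**Fact 4.** Given finitely many tiles with horizontal, vertical and border constraints, it is undecidable whether some finite rectangle can be tiled [27]. Since each fixed width is decidable, we may require width at least 5.

TOWER is the class of problems solvable in time bounded by a tower of exponentials of elementary height [21].

## 3 Introducing Loose and One-Sided Formulae

A *path* of a formula is a sequence of comparisons that leads from one free variable to another, possibly the same one. Paths are defined by induction, as in Fourier–Motzkin elimination.

- A literal has no paths. A comparison $A(v,w)$ has the single path $A$, from $v$ to $w$.
- The paths of $\psi\wedge\chi$ and of $\psi\vee\chi$ are those of $\psi$ and those of $\chi$.
- The paths of $\exists y\,\psi$ and of $\forall y\,\psi$ are of two kinds. The first are the paths of $\psi$ that neither start nor end at $y$. The second are the concatenations of a path of $\psi$ from $v$ to $y$ with a path of $\psi$ from $y$ to $w$, where $v,w\ne y$.

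A path $A_1\cdots A_r$ from $v$ to $w$ describes points $v=y_0,y_1,\dots,y_r=w$ with $A_i(y_{i-1},y_i)$. We call $y_1,\dots,y_{r-1}$ its *inner points*. A *cycle* of $\varphi$ is a path of a subformula of $\varphi$ from a variable to itself.

**Definition.** A cycle with constants $c_1,\dots,c_r$ is *tight* if the $c_i$ have sum $0$ and are not all $0$. A tight cycle is *simple* if $c_2=\dots=c_{r-1}=0$. A simple cycle is *forward* if $c_1<0$ and *backward* if $c_1>0$. A formula is *loose* if it has no tight cycle. It is *one-sided* if its tight cycles are all simple and forward, or all simple and backward.

If the comparisons of a tight cycle all hold, then (A2) forces $\tau_{y_i}=\tau_v+d_i$, where $d_i=-(c_1+\dots+c_i)$. We call $d_i$ the *offset* of $y_i$. For instance, $\mathsf F_{[1,1]}a$ has a forward cycle with constants $-1,1$.

Both conditions are decidable, since a formula has finitely many paths. Negation reverses paths and negates their constants, so it preserves both conditions.

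The *own constraints* of a closed TPTL formula are those that lie in no smaller closed subformula. Let $U$ and $L$ be the sets of their finite upper and lower endpoints.

**Proposition 1.** *A TPTL formula is loose if each of its closed subformulae satisfies one of the following conditions.*

- *(a) It has the form $x.\chi$, its own constraints all refer to this quantifier, and $U\cap L\subseteq\{0\}$.*
- *(b) $U=\emptyset$ or $L=\emptyset$.*
- *(c) $U\subseteq[0,\infty)$ and $L\subseteq(-\infty,0]$, or $U\subseteq(-\infty,0]$ and $L\subseteq[0,\infty)$.*

*Proof.* A closed subformula has one free variable, so its paths are cycles, and these are never extended. Hence the non-zero constants of any cycle come from the own constraints of a single closed subformula.

In case (a), each own constraint involves the free variable, which is never an inner point. So only the first and last constants of a cycle can be non-zero, and these have the form $-l$ and $u$.

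In case (b), suppose $L=\emptyset$; the other case is dual. Induction on the translation shows that each path contains at most one constraint, and that each path other than a cycle leads from the current position to a frozen one. A cycle with one non-zero constant is not tight.

In case (c), all non-zero constants have the same sign. ∎

Case (a) covers MITL and non-adjacent 1-TPTL. Cases (b) and (c) cover the logic of [12]. The argument for (a) also shows that all tight cycles of a 1-TPTL formula are simple, so the partially adjacent formulae of [15] are one-sided.

Looseness goes beyond these cases. The formula
$$x.\mathsf X\,y.\mathsf F(T-y>1\wedge T-x<2)$$
satisfies none of (a)–(c). It is loose, since its cycles with a non-zero constant have sums $-1$, $1$ and $2$.

## 4 Term Abstraction

We will represent the paths of a formula by monotone functions on positions. This section develops their properties. All constructions are effective and do not depend on the word.

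A predicate on positions is *tame* if it is definable in MITL. A relation is *order-definable* if it is definable in FO[<] over tame predicates. A predicate is *sparse* if, for some $N$ known from its construction, it holds at no more than $N$ positions in any closed time interval of length 1.

**Lemma 1.**

- *(T1) Order-definable predicates are tame. Comparisons with constant $0$ are order-definable.*
- *(T2) If $P$ is tame, so are $\exists w\,(P(w)\wedge A(v,w))$ and $\exists w\,(P(w)\wedge A(w,v))$.*
- *(T3) If $L$ is tame and sparse, then $L(w)\wedge A(v,w)$ and $L(v)\wedge A(v,w)$ are order-definable.*

*Proof.* The first part of (T1) is Fact 1. For the second, $\tau_v<\tau_w$ holds iff $\mathsf X_{(0,\infty)}\top$ holds somewhere in $[v,w)$. For $c\neq0$, the predicates in (T2) are Boolean combinations of $P$ and formulae $\mathsf F_IP$, $\overleftarrow{\mathsf F}_IP$ with $I$ non-punctual.

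For (T3), by (A3) it suffices to treat $L(w)\wedge A(v,w)$. Let $c<0$; the case $c>0$ is symmetric. The comparison fails for $w\le v$. Among the $L$-positions after $v$, it fails exactly for the first $n(v)$. Here $n(v)$ counts the later $L$-positions whose distance from $v$ lies in a fixed interval $I$, either $[0,|c|)$ or $[0,|c|]$. As $n(v)\le N\lceil|c|\rceil$, it suffices to show that each condition $n(v)=j$ is tame.

Cut $L$ into maximal runs in which consecutive elements are at most $1/N$ apart. A run has at most $N$ elements. The set $L_i$ of the $i$-th elements of runs is tame, and its elements are more than $1/N$ apart. Partition $I$ into non-punctual intervals $J$ of length at most $1/N$. Then $n(v)$ is the number of pairs $(i,J)$ for which $\mathsf F_JL_i$ holds at $v$. ∎

**Steps and Terms.** Add two elements $0$ and $\infty$, below and above all positions. For a comparison $A$ and a tame predicate $P$, define two *steps* on positions:
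$$\uparrow[A,P](v)=\min\{p\in P: A(v,p)\},\qquad \downarrow[A,P](v)=\max\{p\in P:\neg A(v,p)\}.$$
We put $\min\emptyset=\infty$ and $\max\emptyset=0$. The second set is finite by (A2). Both steps fix $0$ and $\infty$, and both are monotone.

A *term* is a composition of steps, and its *constants* are those of its steps. Note that $A(v,w)$ is equivalent to $\uparrow[A,\top](v)\le w$. By (T1), a term whose constants are all $0$ has an order-definable graph.

**Lemma 2.** *Let $f$ be a term and $D$ a tame initial segment of positions. Then $\{v:f(v)\in D\cup\{0\}\}$ is a tame initial segment. In particular, the conditions $f(v)=0$ and $f(v)=\infty$ are tame.*

*Proof.* For $\uparrow[A,P]$, the set is defined by $\exists p\,(P(p)\wedge D(p)\wedge A(v,p))$. For $\downarrow[A,P]$, it is defined by $\neg\exists p\,(P(p)\wedge\neg D(p)\wedge\bar A(p,v))$. Apply (T2) and induct on the number of steps. For the last claim, take $D$ empty or full. ∎

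**Lemma 3.** *For each term $f$ there is a term $f^*$ with the following property. Whenever $v$ and $f(v)$ are positions, and $w$ is a position, $0$ or $\infty$,*
$$f(v)\le w\iff v\le f^*(w).$$

*Proof.* Consider one step $s$. If $s=\uparrow[A,P]$, let $p(w)=\downarrow[<,P](w)$, the last $P$-position at or before $w$. If $s=\downarrow[A,P]$, let $p(w)=\uparrow[<,P](w)$, the first $P$-position after $w$. Put $s^*=\downarrow[\bar A,\top]\circ p$.

If $p(w)$ is a position, then $s(v)\le w$ iff $A(v,p(w))$, iff $v\le s^*(w)$. If $p(w)=0$, both sides are false. If $p(w)=\infty$, both are true. For a composition, put $(s\circ g)^*=g^*\circ s^*$. ∎

**Lemma 4.** *For a term $f$ and a tame $P$, these four predicates of $v$ are tame:*
$$\exists y\in P:\ f(v)\le y,\qquad\forall y\in P:\ f(v)\le y,\qquad\exists y\in P:\ f(y)\le v,\qquad\forall y\in P:\ f(y)\le v.$$

*Proof.* Emptiness of $P$ is a tame condition, so assume $P\neq\emptyset$. The first two predicates say that $f(v)\in D\cup\{0\}$. Here $D$ consists of the positions at or before some, respectively every, $P$-position. Lemma 2 applies.

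For the last two, split $P$ according to whether $f(y)$ is $0$, $\infty$ or a position. On the first two parts the inequality has a fixed truth value. On the third part $P'$ it says $y\le f^*(v)$. Suppose $P'\ne\emptyset$. Then this holds for some, respectively every, $y\in P'$ iff $f^*(v)\notin D\cup\{0\}$. Here $D$ consists of the positions strictly before every, respectively some, $P'$-position. Lemma 2 applies again. ∎

The next lemma says that a term involves only order information once one of its ends is sparse.

**Lemma 5.** *Let $f$ be a term and $L$ a sparse predicate. The positions in $f(L)$ form a sparse predicate. If $L$ is tame, then this predicate is tame, and the relations*
$$L(v)\wedge f(v)=w\qquad\text{and}\qquad L(w)\wedge f(v)=w$$
*are order-definable.*

*Proof.* Consider one step $s$ with comparison $A$ and constant $c$. Let $p_0<\dots<p_k$ be positions of $s(L)$ with times in $[t,t+1]$. For $1\le j\le k$ there is $\ell_j\in L$ with $\neg A(\ell_j,p_{j-1})$ and $A(\ell_j,p_j)$. Indeed, take a preimage of $p_j$ for an $\uparrow$-step, and of $p_{j-1}$ for a $\downarrow$-step. The $\ell_j$ are distinct by (A1), and their times lie in $[t+c,t+c+1]$ by (A2). Hence $k\le N$, and $s(L)$ is sparse.

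If $L$ is tame, the graph of $s$ on $L$ is order-definable by (T3), so $s(L)$ is tame. Induction on the number of steps gives everything except the last relation.

For that relation, Lemma 2 lets us assume that $f(v)$ is a position. Then $f(v)=w$ iff $f^*(w-1)<v\le f^*(w)$. Now $w-1=\downarrow[\le,\top](w)$. So for $w\in L$ both bounds are order-definable from $w$, by the part already proved and Lemma 2. ∎

Let $s$ be a step with predicate $P$, and let $\delta>0$ be rational. If $s$ is an $\uparrow$-step, let $\mathrm{Gap}_\delta(s)$ be the set of $P$-positions with no earlier $P$-position at distance at most $\delta$. If $s$ is a $\downarrow$-step, replace "earlier" by "later". This predicate is tame. It is sparse, since its elements are more than $\delta$ apart.

**Lemma 6.** *Let $s$ have constant $c$. If $v$ and $s(v)$ are positions and $s(v)\notin\mathrm{Gap}_\delta(s)$, then $|\tau_{s(v)}-\tau_v+c|\le\delta$.*

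*Proof.* Let $s=\uparrow[A,P]$. There is a $P$-position $p<s(v)$ at distance at most $\delta$ from $s(v)$. We have $\neg A(v,p)$ and $A(v,s(v))$. So (A2) gives $\tau_p\le\tau_v-c\le\tau_{s(v)}$. The case of a $\downarrow$-step is symmetric. ∎

## 5 Loose Formulae to MITL

**Theorem 1.** *Every loose formula $\varphi(v)$ can be effectively translated into an MITL formula that agrees with it at every position of every finite or infinite timed word. Conversely, every MITL formula is loose.*

The converse follows from Proposition 1. We prove the translation in two steps. We first show that loops of non-zero weight are tame, and then eliminate quantifiers.

**1) Loops.** If a term has non-zero weight, then $f(v)$ is normally on a fixed side of $v$. An exception requires a long jump at some step, and long jumps end in a sparse set.

**Lemma 7.** *If the constants of a term $f$ are all $0$, or have non-zero sum, then the predicate $f(v)\le v$ is tame.*

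*Proof.* The first case follows from (T1). So let $f=s_m\circ\dots\circ s_1$ have constants with sum $C\ne0$. Put $y_i=s_i\circ\dots\circ s_1(v)$. Lemma 2 deals with the cases $f(v)\in\{0,\infty\}$, so assume that all $y_i$ are positions.

Let $L$ be tame and sparse. By Lemma 5, the relation "$w\in L$ and $y_i=w$" between $v$ and $w$ is order-definable. So is "$w\in L$ and $s_m\circ\dots\circ s_{i+1}(w)\le v$". Quantifying over $w$, we obtain:

$(\ast)$ For tame sparse $L$, the predicates "$y_i\in L$" and "$y_i\in L$ and $f(v)\le v$" are tame.

Take $\delta=|C|/(m+1)$. By $(\ast)$, it remains to decide $f(v)\le v$ when $y_i\notin\mathrm{Gap}_\delta(s_i)$ for every $i$. In that case Lemma 6 gives
$$|\tau_{f(v)}-\tau_v+C|\le m\delta<|C|.$$
So $f(v)\le v$ holds exactly when $C>0$. ∎

**2) Eliminating Quantifiers.** A term *follows* the path $A_1\cdots A_r$ if its steps are $\uparrow[A_1,\top],\dots,\uparrow[A_r,\top]$, applied in this order, with one step $\uparrow[\le,P]$ or $\downarrow[\le,P]$ between each two consecutive ones. The inserted steps have constant $0$.

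**Lemma 8.** *Every loose formula $\varphi$ is equivalent to a positive Boolean combination of tame predicates and inequalities $f(v)\le w$. In each inequality, $v$ and $w$ are distinct variables and $f$ follows a path of $\varphi$ from $v$ to $w$.*

*Proof.* We use induction. Literals, comparisons and Boolean connectives are immediate. A tame condition with no free variable is attached to an arbitrary variable.

For $\exists y\,\psi$, put the combination for $\psi$ in disjunctive normal form. It suffices to treat
$$\exists y\in P:\ \bigwedge_i f_i(v_i)\le y\ \wedge\ \bigwedge_j g_j(y)\le w_j ,$$
where $P$ is tame. The conditions indexed by $i$ define final segments, which are totally ordered by inclusion. Those indexed by $j$ define initial segments, which are also totally ordered. So the formula holds iff $P$ is non-empty, meets each segment, and meets each intersection of one final and one initial segment.

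The conditions on single segments are tame by Lemma 4. For a pair we use
$$\exists y\in P\,\big(f(v)\le y\wedge g(y)\le w\big)\iff\big(\exists y\in P:\ g(y)\le w\big)\ \wedge\ \big(g\circ\uparrow[\le,P]\circ f\big)(v)\le w .$$
If $f(v)$ is a position, this holds because the least $y\in P$ with $y\ge f(v)$ is the best witness. If $f(v)=0$, both sides equal the first conjunct on the right. If $f(v)=\infty$, both sides are false.

For $\forall y\,\psi$, use conjunctive normal form. The same argument reduces a clause to single segments and pairs. For a pair we use
$$\forall y\in P\,\big(f(v)\le y\vee g(y)\le w\big)\iff\big(\forall y\in P:\ g(y)\le w\big)\ \vee\ \big(g\circ\downarrow[\le,P]\circ f\big)(v)\le w .$$
If $f(v)$ is a position, the greatest $y\in P$ below $f(v)$ is the critical one. If $f(v)=0$, both sides are true. If $f(v)=\infty$, both sides equal the first disjunct on the right.

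In both cases the new term follows a path from $v$ to $w$. If $v$ and $w$ are the same variable, this path is a cycle, which is not tight. The inequality is then tame by Lemma 7. ∎

When $\varphi$ has one free variable, no inequality remains. This proves Theorem 1.

**Integer Constants.** The proof of Lemma 7 uses a fractional $\delta$. This can be avoided with one variable, but not with two.

**Theorem 2.** *Restrict all constants to integers.*

1. *Every non-adjacent 1-TPTL formula is effectively equivalent to a Q2MLO formula.*
2. *Some loose 2-TPTL[U] formula is not equivalent to any Q2MLO formula, even over finite words.*

Q2MLO is expressively equivalent to MITL with Pnueli modalities [7], and non-adjacent 1-TPTL can express that logic [13]. By part 1, all three have the same expressive power.

*Proof.* Part 2 is proved in Appendix A. For part 1, let "tame" now mean definable in Q2MLO with integer constants. Lemma 1 still holds, because Q2MLO expresses $n(v)\ge j$ directly. Hence Lemmas 2–5 and $(\ast)$ still hold.

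By the proof of Proposition 1(a), Lemma 8 now needs Lemma 7 only for terms with all constants $0$ and for terms
$$f=\uparrow[B,\top]\circ h\circ\uparrow[A,\top].$$
Here $h$ has all constants $0$, and the constants of $A$ and $B$ have a non-zero integer sum $C$.

For a term $k$ with $m$ steps and all constants $0$, let $\mathrm{Far}(k)$ be the set of positions $k(y)$ with $|\tau_{k(y)}-\tau_y|\ge1$. It is tame, since the graph of $k$ is order-definable. Apply Lemma 6 with $\delta=1/(m+1)$. Each element of $\mathrm{Far}(k)$ is the image of an element of some $\mathrm{Gap}_\delta(s_i)$ under the remaining steps. So $\mathrm{Far}(k)$ is sparse, by the first claim of Lemma 5, which does not need tameness.

Let $L$ be the union of $\mathrm{Far}(h)$, $\mathrm{Far}(h\circ\uparrow[<,\top])$ and the position $h(1)$, if it is one. Assume that $f(v)$ is a position, and put $y=\uparrow[A,\top](v)$ and $z=h(y)$. Then $f(v)\le v$ iff $B(z,v)$.

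- If $C<0$ and $B(z,v)$, then (A2) gives $\tau_z\le\tau_y+C$. So $z\in L$.
- If $C>0$ and $\neg B(z,v)$, then either $y=1$, or $\neg A(v,y-1)$ gives $\tau_z\ge\tau_{y-1}+C$. Again $z\in L$.

Thus for $z\notin L$, the inequality $f(v)\le v$ holds exactly when $C>0$. For $z\in L$ we apply $(\ast)$. ∎

## 6 Satisfiability Checking for Loose and One-Sided Formulae

**Theorem 3.** *Over finite words and over infinite words, satisfiability is TOWER-complete for loose first-order formulae, and for loose $k$-TPTL for every $k\ge2$. Over finite words, satisfiability is decidable for one-sided formulae.*

Decidability for loose formulae follows at once from Theorem 1 and Fact 2. We prove the remaining claims in three steps.

**1) Upper Bound.** In Section 5, give each tame predicate a fresh letter and keep its definition, instead of applying Fact 1. Terms have at most exponentially many steps. So Lemmas 4 and 7 introduce elementarily many definitions per use, each an MITL or FO[<] formula of elementary size. Each quantifier increases the number of predicates and inequalities by at most one exponential.

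Translate each FO[<] definition into a finite or Büchi automaton. Its size is at most a tower of elementary height. With further letters, LTL can describe an accepting run of this automaton. We obtain an equisatisfiable MITL formula whose size is at most a tower of elementary height. Fact 2 gives membership in TOWER.

**2) Lower Bound.** Emptiness of star-free expressions with complement is TOWER-hard [21,26]. We use the standard encoding by two binders (compare [24]). Force strictly increasing time stamps. Let $\Phi_E$ say that the factor from $x$ up to, but excluding, $y$ matches $E$:
$$\Phi_a=\Diamond(T=x\wedge a\wedge\mathsf X(T=y)),\qquad\Phi_\varepsilon=\Diamond(T=x\wedge T=y),$$
$$\Phi_{E\cdot E'}=\Diamond(x\le T\le y\wedge y.\Phi_E\wedge x.\Phi_{E'}).$$
Union and complement are Boolean operations. Over words with one letter per position, $x.\Diamond\,y.\Phi_E$ is satisfiable iff $E$ is non-empty. All constants are $0$, so the formula is loose.

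**3) One-Sided Formulae.** Reversing a finite word replaces each $A(v,w)$ by $A(w,v)$. This negates all offsets. So we may assume that all tight cycles are forward.

Run the proof of Lemma 8. When an inequality $f(v)\le v$ arises from a tight cycle, name it by a fresh letter $b$, and treat $b$ as tame from then on. The result is an MITL formula that is equivalent to $\varphi$ on the words in which each such $b$ has its intended meaning.

We have $f=\uparrow[B,\top]\circ h\circ\uparrow[A,\top]$, where $A$ and $B$ have constants $-d$ and $d>0$, and $h$ has all constants $0$. Let $y$ be the first position with $\tau_y\ge\tau_v+d$. If there is none, $f(v)\le v$ is false.

Otherwise, the sets $\{z:A(v,z)\}$ and $\{z:B(z,v)\}$ are order-definable from $y$, once we know whether $\tau_y=\tau_v+d$. These two sets and $h$ determine whether $f(v)\le v$. So there are tame $Q_1,Q_2$ for which the intended meaning of $b$ is
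$$x.\Big((T-x<d)\ \mathsf U\ \big((T-x=d\wedge Q_1)\vee(T-x>d\wedge Q_2)\big)\Big).$$
Name $Q_1$ and $Q_2$ by letters as well. Then $\varphi$ is equisatisfiable with the conjunction of an MITL formula and a 1-TPTL[U] formula. Fact 2 decides this. ∎

*Remark.* Decidability survives the addition of automata modalities, as in the logic PnEMTL of [13]. Allow atoms $K(v,w)$ saying that the factor from $v$ to $w$ lies in a regular language $K$. Count each as a comparison with constant $0$ in both directions.

A standard device removes these atoms. Label each position with the list of distinct states reached there by all runs of a deterministic automaton for $K$ started so far, oldest first. LTL can check this labelling. The rank of a run in the list never increases. So $K(v,w)$ is FO[<]-definable from the labels, by guessing the boundedly many positions at which the rank drops.

## 7 Satisfiability Checking with Tight Cycles

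We now show that no weaker condition on the pattern of comparisons gives decidability. The *variants* of a formula are the formulae that share its pattern.

- A literal has no variants. The variants of a comparison are its strict and non-strict versions.
- The variants of $\psi\wedge\chi$ and of $\psi\vee\chi$ are those of $\psi$ and those of $\chi$.
- The variants of $\exists y\,\psi$ and of $\forall y\,\psi$ are the formulae $\exists y\,\psi'$ and $\forall y\,\psi'$, where $\psi'$ is a positive Boolean combination of literals and variants of $\psi$.

For a sentence $\varphi$, the problem $\mathrm{SAT}[\varphi]$ takes an MITL formula and finitely many sentences that are variants of $\varphi$. It asks whether their conjunction is satisfiable.

**Theorem 4.** *Let $\varphi$ be any sentence.*

1. *If $\varphi$ is loose, then $\mathrm{SAT}[\varphi]$ is in TOWER, over finite and over infinite words.*
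2. *If $\varphi$ is not loose, then $\mathrm{SAT}[\varphi]$ is undecidable over infinite words, and not primitive recursive over finite words.*
3. *Over finite words, $\mathrm{SAT}[\varphi]$ is decidable if and only if $\varphi$ is one-sided.*

Up to strictness, a variant has no new cycles. So the upper bounds follow from Theorem 3. We prove the lower bounds in four steps.

Rescale time so that the constants are integers, and use MITL to make time stamps strictly increasing. Our encodings allow *idle* positions, which the LTL conditions skip. When constructing a model we add idle positions wherever they are needed, including before and after the encoding.

**1) Realizing a Cycle.** Fix a cycle $A_1\cdots A_r$ of $\varphi$. Choose the strictness of each $A_i$. For each inner point $y_i$, choose a quantifier and a predicate $P_i$, which is a letter or $\top$. Following the construction of the cycle, join the formulae $\chi_1,\chi_2$ of two paths at $y_i$ by
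$$\exists y\,(P_i(y)\wedge\chi_1\wedge\chi_2)\qquad\text{or}\qquad\forall y\,(\neg P_i(y)\vee\chi_1\vee\chi_2).$$
Keep the other quantifiers vacuous. For any letter $p$, this gives a variant of $\varphi$ equivalent to $\forall v\,(\neg p(v)\vee\chi(v))$.

Define the *greedy points* by $y_0=v$ and
$$y_i=\uparrow[A_i,P_i](y_{i-1})\ \text{ for }\exists,\qquad y_i=\downarrow[A_i,P_i](y_{i-1})\ \text{ for }\forall .$$
If they are all positions, then $\chi(v)$ holds iff $A_r(y_{r-1},v)$. This follows by induction on the path, since $\chi_2$ is monotone in $y$ and so only the greedy value of $y$ matters.

Now let the cycle be tight, with an offset $d\neq0$. Make all comparisons non-strict and all inner points existential. Put a letter $q$ on one point of offset $d$, and $\top$ on the others. The resulting variant $\mathrm{Copy}_d(p,q)$ says that each $p$ at a time $t$ has a $q$ at time $t+d$, and some position at each of the other offsets. Idle positions satisfy the latter requirement.

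**2) Counter Machines.** Fix a period $e>0$. *Markers*, at least $e$ apart, cut the word into blocks. A block holds a state, the next transition if there is one, and one $i$-*token* for each unit of counter $i$. LTL checks the following.

- The first block is the initial configuration, and consecutive states agree with the transitions.
- A block whose transition tests counter $i$ for zero has no $i$-token.
- A block has one *spent* $i$-token if its transition decrements $i$, and none otherwise.
- A block has one *new* $i$-token if the previous transition incremented $i$, and none otherwise. For lossy runs this token is optional.
- The target state is reached, or, for infinite words, is visited infinitely often.

The *forward conditions* use $\mathrm{Copy}_e$. Each marker but the last has a marker $e$ later. Each unspent $i$-token outside the last block has a non-new $i$-token $e$ later.

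The *backward conditions* use $\mathrm{Copy}_{-e}$. Each marker but the first has a marker $e$ earlier. Each non-new $i$-token has an unspent $i$-token $e$ earlier.

Either set of conditions puts consecutive markers exactly $e$ apart. Time stamps are distinct, so copying is injective. The forward conditions therefore describe gainy runs, the backward conditions lossy runs, and both together exact runs. Conversely, each such run has an encoding: surviving tokens keep their place within the block, and added tokens take unused places.

Taking $e=|d|$, Fact 3 proves part 2. Now suppose that the tight cycles have offsets $d>0$ and $d'<0$. Chains of copies through fresh letters give both sets of conditions for $e=d|d'|$. So satisfiability over finite words is undecidable in this case.

**3) Preventing Insertions.** It remains to treat a tight cycle that is not simple, when all offsets have the same sign. By reversal, assume they are non-negative. Some $c_i$ with $1<i<r$ is non-zero. So the inner points $y_{i-1}$ and $y_i$ have distinct offsets. Call these $a<b$, in whichever order they occur.

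We construct a variant $\mathrm{Seal}(p,q)$. Assume that $q$ holds at markers placed one time unit apart, which extend far enough on both sides of all $p$-positions. Then all greedy points are positions. Below, $t$ is the time of a $p$-position. Unmentioned points are existential over $\top$, and unmentioned comparisons are non-strict.

*Case $d_{i-1}=a$, $d_i=b$.* Make $y_{i-1}$ existential over $q$, with $A_{i-1}$ strict. Make $y_i$ universal over $q$. Let $t+a+\xi$ be the time of the first $q$ strictly after $t+a$.

The greedy $y_{i-1}$ has time at least $t+a+\xi$. So $y_i$ is at or after the last $q$ strictly before $t+b+\xi$. The rest of the cycle requires $\tau_{y_i}\le t+b$. Hence
$$\text{there is no } q \text{ in } (t+b,\ t+b+\xi).$$

*Case $d_{i-1}=b$, $d_i=a$.* Make $y_{i-1}$ universal over $q$. Make $y_i$ existential over $q$, with $A_{i+1}$ strict. Let $t+b-\eta$ and $t+a-\xi$ be the times of the last $q$ strictly before $t+b$ and $t+a$, respectively.

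The greedy $y_i$ is a $q$ with time at least $t+a-\eta$. The rest of the cycle requires $\tau_{y_i}<t+a$. Hence $\xi\le\eta$, that is,
$$\text{there is no } q \text{ in } (t+b-\xi,\ t+b).$$

In each case the displayed condition is also sufficient, provided that there are positions at all times $t+d_j$.

Number the unit *windows* between consecutive markers. A window includes its left marker in the first case, and its right marker in the second. Let $X_s$ be the set of places of $q$ within window $s$. We *propagate $q$ from window $s$* by imposing $\mathrm{Copy}_b(p,q)$ and $\mathrm{Seal}(p,q)$, with $p$ marking the $q$-positions of that window.

Suppose $X_s=X_{s+a}$. Copying gives $X_s\subseteq X_{s+b}$. Sealing excludes every other element of $X_{s+b}$, since it empties each gap between consecutive elements of $X_s$ and the markers. Hence
$$X_s=X_{s+a}\ \Longrightarrow\ X_{s+b}=X_s.\tag{1}$$
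Conversely, both conditions can be satisfied when these three sets are equal.

**4) Growing a Grid.** We first obtain exact unit distances. Label the occurrences of a letter cyclically modulo $b$, and keep consecutive occurrences at least 1 apart. Copying the label of an occurrence by $b$ then forces the next $b$ distances to equal 1. We do this for all markers except the last $b$.

Apart from padding at both ends, divide the windows into *epochs* $0,\dots,N$, with $N\ge1$ arbitrary. Each epoch has $b+1$ windows, except that epoch $N$ has arbitrary length. In each epoch $k$ with $0<k<N$, a letter $\nu$ occurs once per window. The device above, applied to the first $\nu$ of the epoch, puts these occurrences exactly 1 apart.

For $k<N$ we define a set $G_k$ of positions in epochs $k$ and $k+1$. Two letters, used alternately and true at all markers, represent these sets.

- In epoch $0$, the set $G_0$ consists of the markers.
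- In epoch $k>0$, the set $G_k$ consists of $G_{k-1}$ and the $\nu$-positions.
- We propagate $G_k$ from every window $s$ such that $s+b$ lies in epoch $k+1$.

LTL can mark all the positions involved. By induction using (1), $G_k$ occupies the same places in all windows of epochs $k$ and $k+1$. In particular, epoch $N$ carries an exactly periodic grid. Choosing increasing places for $\nu$ in successive epochs gives a model with $N$ grid points per window.

Finally, use every $b$-th window of epoch $N$ as a row, and its grid points as cells. LTL checks the horizontal and border constraints of a tiling. For each tile, $\mathrm{Copy}_b$ demands a vertically compatible tile exactly $b$ later, except in the last row. The conjunction has a finite model iff some rectangle can be tiled. Fact 4 completes the proof of Theorem 4. ∎

**Two Freeze Variables.** Variants of a TPTL formula need not be TPTL formulae, so we treat the question of [13] separately. For finite sets $U,L$ of integers, let $k\text{-TPTL}(U,L)$ allow the constraints $T-x<u$ and $T-x\le u$ for $u\in U$, and $T-x>l$ and $T-x\ge l$ for $l\in L$.

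**Theorem 5.** *Let $k\ge2$. Over finite words, and also over infinite words, satisfiability of $k\text{-TPTL}(U,L)$ is decidable if and only if $U,L$ satisfy condition (b) or (c) of Proposition 1. Moreover, satisfiability is undecidable for 2-TPTL[U] formulae whose only interval is $(1,2)$.*

*Proof.* Decidability follows from Proposition 1 and Theorem 3. Suppose that (b) and (c) both fail. Up to reversing time, one of the following holds.

- (I) There are $u\in U$ and $l\in L$ with $u,l>0$. Put $D=ul$.
- (II) There are $u,u'\in U$ with $u>0>u'$, and $0\in L$. Put $D=u|u'|$.

Our encoding has finitely many non-idle positions, so reversal is harmless for infinite words too.

Write a tiling row by row as a sequence of cells, followed by one end cell. Flag the last cell of each row. Let $t_i$ be the time of cell $i$. LTL checks the horizontal and border constraints. For each cell $i$ before the last row we require:

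- $(\alpha)$ Some cell $j$ satisfies $t_i+D<t_j<t_{i+1}+D$. It is vertically compatible with $i$ and has the same flag. If $i=1$, it starts the second row.
- $(\beta)$ Some cell $j$ satisfies $t_j<t_i+D$ and $t_{j+2}>t_{i+1}+D$.

Then exactly one cell $\sigma(i)$ lies in $[t_i+D,\,t_{i+1}+D]$, and it lies in the interior. Hence $\sigma(i+1)=\sigma(i)+1$. So $\sigma(i)=i+N$, where $N$ is the length of the first row. By the flags, all rows have length $N$, and we have a tiling.

Conversely, a tiling of width $N$ satisfies $(\alpha)$ and $(\beta)$ when consecutive cells are $\eta=D/(N-\frac12)$ apart. Every inequality then holds with slack $\eta/2$.

Both conditions have the same form. Two clocks $x,y$ are frozen at cells $i$ and $i+1$, in one order or the other. We need a cell $j$ with $t_j<x+D$ and $t_{j'}>y+D$, where $j'$ is $j$ or $j+2$. A *hop* of a clock $z$ with constraint $\kappa$ is the operator $\psi\mapsto\Diamond(\kappa\wedge z.\psi)$.

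- In case (I), make $u-1$ hops of $y$ with $T-y>l$. Then make $l$ hops of $x$ with $T-x<u$, ending at $j$. Walk to $j'$ and test $T-y>l$.
- In case (II), make $|u'|$ hops of $x$ with $T-x<u$, ending at $j$. Walk to $j'$ and freeze $x$ again. Make $u$ hops of $x$ with $T-x<u'$, and test $T-y>0$.

Summing the constraints gives the two required inequalities. In the intended model, the slack lets us place idle positions for all the hops.

For the last claim, take $u=2$, $l=1$ and $N\ge5$, so that $\eta\le4/9$. Let the single hop of $y$ land at time $y+1+\eta/4$. This is after cell $i+1$ and before cell $j$, so $\mathsf F$ can replace $\Diamond$. Every tested difference equals $1+\eta/4$ or $2-\eta/2$. So each constraint can be strengthened to membership in $(1,2)$. The LTL conditions need only future modalities. ∎

## 8 Conclusion

Tight cycles determine the limits of non-punctuality. Without them, first-order logic over timed words collapses to MITL with rational constants, whatever the number of variables. With them, it is undecidable over infinite words, and over finite words exactly the one-sided patterns remain decidable. For one freeze variable, the EXPSPACE bound of [13] is optimal and is better than our general bound. Our TOWER lower bound uses past modalities, and we leave open the exact complexity of loose TPTL with future modalities only.

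## Appendix A. Proof of Theorem 2, Part 2

Consider the loose formula
$$\Phi=\mathsf F\Big(\mathsf F_{(2,\infty)}\top\ \wedge\ x.\mathsf X\,y.\mathsf G\,(T-y\le1\ \vee\ T-x\ge2)\Big).$$
For $K\ge3$ we define two words over one letter, each with $n=2K^2+K+3$ positions. In $\rho_K$, all delays are $1/K$. In $\rho_K'$, the delays are
$$(1/K)^{K^2},\quad 2/3,\quad(1/K)^K,\quad 2/3,\quad(1/K)^{K^2},$$
where exponents denote repetition. The formula $\Phi$ fails on $\rho_K$. It holds on $\rho'_K$, with $x=K$ and $y=K+2/3$, because no position has a time in $(K+5/3,\,K+2)$.

It therefore suffices to prove the following claim. For each Q2MLO formula $\theta(v)$ with integer constants, there is $R$ such that, for all large $K$:

- $\theta$ holds at the same positions of $\rho_K$ and $\rho_K'$;
- $\theta$ has the same truth value at all positions strictly between $RK$ and $n-RK$.

We use induction on $\theta$. Suppose that $\theta$ is built from predicates that satisfy the claim with a common $R$. Labelled by these predicates, the two untimed words coincide. They have the form $\pi\,a^m\pi'$, where $\pi$ and $\pi'$ have length about $RK$.

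Let $\alpha(v,w)$ be an FO[<] formula over these predicates. By the usual Ehrenfeucht–Fraïssé argument there is $q$, depending only on $\alpha$, with the following property. For fixed $K$, the truth of $\alpha(v,w)$ depends only on the *type* of $(v,w)$. The type records the order of $v$ and $w$, and their exact places if they lie in $\pi$ or $\pi'$. It also records the numbers of positions separating them from each other and from $\pi,\pi'$, counted up to $q$. This proves the claim for FO[<] definitions, with $R+1$ in place of $R$.

Now let $\theta$ apply a metric quantifier with interval $I$ to $\alpha$, and let $c$ bound the finite endpoints of $I$. Put $R'=R+c+3$.

Suppose first that $R'K<v<n-R'K$. For large $K$, the $q$ positions on either side of $v$ are at a distance in $(0,1)$ from $v$, in both words. Also, every open unit interval within the time span of the word contains more than $q$ positions. Since $I$ has integer endpoints, the set of types realized by the positions $w$ that the quantifier admits depends only on $I$ and on the direction of the quantifier. It depends neither on $v$ nor on the word.

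For any other $v$ and large $K$, both long delays are more than $c+1$ time units away from $v$. The quantifier then admits the same positions $w$ in both words. Thus $\theta$ satisfies the claim with $R'$. ∎
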